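# Range of validity of the second law for exponential Kolmogorov–Nagumo averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** When energy is measured by an exponential Kolmogorov–Nagumo average with parameter $\gamma$, and entropy by the matching Rényi entropy, the equilibrium state is still the Boltzmann distribution. Morales, Korbel and Rosas stated that a second law and an H-theorem also hold, for every $\gamma$ and every master equation with detailed balance. We show that this statement is false and determine what replaces it. For every finite irreducible master equation, with or without detailed balance, we prove both laws in an explicit window of $\gamma$, together with exponential decay of the H-function. Conversely, under detailed balance and bounded energy jumps, both laws fail in a large system once $|\gamma|$ exceeds a constant multiple of the inverse heat capacity. For rapidly mixing systems of $N$ constituents the two bounds match, and the window has width of order $1/N$. For diffusion in an isotropic harmonic trap with $d\ge100$ coordinates we find the window exactly: it is $0\le\gamma\le2/d$.

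## I. Introduction

Since Boltzmann, irreversibility has been expressed through functions of the state that can change in only one direction. In the 1960s, Rényi, Csiszár and Morimoto found that Markov processes have a whole family of them, the $f$-divergences from the stationary state [1]. Decay rates are now known for many such functions, including the Rényi divergence [2]. An H-theorem becomes a thermodynamic statement when the decaying function splits into an energy and an entropy, as the relative entropy does.

Exponential Kolmogorov–Nagumo averages provide another such splitting. Czachor and Naudts [3] built an equilibrium theory on them, and Bagci and Tirnakli [4] examined the associated entropy maximization. Baez [5] related the Rényi entropy to a temperature quench. Morales, Korbel and Rosas [6] combined these ideas into one framework, recently reviewed in Ref. [7]. Their main non-equilibrium result is that the Rényi entropy and the Kolmogorov–Nagumo heat obey a Clausius inequality for all $\gamma$ under detailed balance.

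Earlier work gives reasons to re-examine this result. Up to a constant factor, the H-function of Ref. [6] is the relative $\alpha$-entropy, which does not satisfy the data processing inequality [8]. Gorban [9] gave a criterion for a convex function to decrease under all master equations and showed that common Bregman divergences fail it. Korbel and Wolpert [10] obtained second laws for generalized entropies by making the dynamics non-linear. These works do not determine the values of $\gamma$ for which a *given* linear dynamics obeys the second law. Our goal is to answer that question.

Section II introduces the framework, and Section III shows that no universal second law exists within it. Section IV gives matching bounds on the window of validity. Section V finds the exact window for a harmonic trap, and Section VI concludes. The three theorems are proved in the appendices.

## II. Exponential Kolmogorov–Nagumo averages

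### Thermodynamic quantities

Consider finitely many states with energies $\epsilon_i$, and write $E_i=\beta\epsilon_i$ and $\pi_i\propto e^{-E_i}$. Throughout, distributions are strictly positive and
$$\gamma<1,\qquad \alpha=1-\gamma,\qquad a=1/\alpha .$$
The classical case $\gamma=0$ is understood as a limit. Following Ref. [6], the internal energy, entropy and free energy are
$$U=\frac1{\beta\gamma}\ln\sum_ip_ie^{\gamma E_i},\qquad R=\frac1{\alpha\gamma}\ln\sum_ip_i^\alpha,\qquad F=U-\frac R\beta. \tag{1}$$

The state evolves by $\dot p_i=\sum_j(w_{ij}p_j-w_{ji}p_i)$. Rates and energies may depend on time, provided that $\pi$ is stationary for the instantaneous rates. Detailed balance, $w_{ij}\pi_j=w_{ji}\pi_i$, is assumed only where stated. The heat rate and the entropy production rate are
$$\beta\dot Q=\frac1\gamma\frac{\sum_i\dot p_ie^{\gamma E_i}}{\sum_ip_ie^{\gamma E_i}},\qquad \dot\Sigma=\dot R-\beta\dot Q, \tag{2}$$
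and the work rate is $\dot W=\dot U-\dot Q$. We say that *the second law holds* if $\dot\Sigma\ge0$ for every $p$.

### Connection with the quenched ensemble

Write $\nu[h]=\sum_i\nu_ih_i$ for a linear average, and let $r=p/\pi$. We use three probability distributions,
$$\mu\propto\pi^\alpha,\qquad P\propto p^\alpha\propto\mu r^\alpha,\qquad T\propto pe^{\gamma E}\propto\mu r. \tag{3}$$
Here $\mu$ is the canonical state at the quenched inverse temperature $\alpha\beta$, $P$ is the escort of $p$, and $T$ is its energy tilt. The H-function is
$$H=\beta\big(F(p)-F(\pi)\big)=\frac1\gamma\ln\mu[r]-\frac1{\alpha\gamma}\ln\mu[r^\alpha]. \tag{4}$$
It is non-negative and vanishes only at $p=\pi$ [8]. Differentiation gives
$$\dot\Sigma=-\sum_i\dot p_i\Theta_i,\qquad \Theta_i=\frac{\partial H}{\partial p_i}=\frac{\mu_i}{\gamma\pi_i}\left(\frac1{\mu[r]}-\frac{r_i^{-\gamma}}{\mu[r^\alpha]}\right). \tag{5}$$
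At fixed energies, therefore, $\dot H=-\dot\Sigma$, and the second law is equivalent to the H-theorem.

## III. Absence of a universal second law

### A three-state example

Take $\gamma=1/2$, $\pi=(1,9,1)/11$ and $p=(1,4,9)/14$. Let $w_{21}=9$ and $w_{12}=1$ be the only non-zero rates. Detailed balance holds and $\dot p_2=-\dot p_1=5/14$, so
$$\dot R=-\frac56,\qquad\beta\dot Q=-\frac{10}{17},\qquad\dot\Sigma=-\frac{25}{102}<0. \tag{6}$$
By continuity, the violation survives a weak coupling to the third state.

The proof in the appendix of Ref. [6] breaks down where inequalities are multiplied by a factor whose sign depends on $i$, denoted there by $P_i^{(\gamma)}-\Upsilon_i^{(\gamma)}$. The equilibrium results and the detailed fluctuation theorem of that paper do not use this step.

### Other means and other entropies

A different entropy or a different non-linear mean cannot remove the violation.

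**Proposition.** *Consider at least three states. Let $U=\phi^{-1}(\sum_ip_i\phi(\epsilon_i))$, where $\phi\in C^1(\mathbb R)$ and $\phi'>0$, and let $\dot Q=\sum_i\dot p_i\phi(\epsilon_i)/\phi'(U)$. Suppose that a $C^1$ function $S(p,\epsilon)$ satisfies $\dot S\ge\beta\dot Q$ for all states, protocols and detailed-balance rates. Then $\phi$ is affine and $S$ is the Shannon entropy plus a constant.*

*Proof.* The arbitrary velocities $\dot\epsilon_i$ enter the inequality linearly and only through $\dot S$. Hence $S$ is independent of $\epsilon$.

Next we use the partial-equilibrium argument of Ref. [9]. If only the transition $i\leftrightarrow j$ is active, its current changes sign at $r_i=r_j$. Therefore
$$\partial_iS-\partial_jS=\beta\,\frac{\phi(\epsilon_i)-\phi(\epsilon_j)}{\phi'(U)}\qquad\text{whenever }r_i=r_j. \tag{7}$$
Given $u\in\mathbb R$, choose $p$ with $p_1\ne p_2$ and energies with $r_1=r_2$. Shift all energies together until $U=u$. Varying $\epsilon_3$ now moves $U$ through a neighborhood of $u$ and changes nothing else in Eq. (7) for the pair $(1,2)$. Thus $\phi'$ is locally constant, so $\phi$ is affine. Equation (7) then reads $\partial_iS-\partial_jS=\ln(p_j/p_i)$ for every $p$, which determines $S$. ∎

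A non-linear second law must therefore involve a condition on the system or its dynamics.

## IV. Non-equilibrium thermodynamics

### Second law and H-theorem

Define the heating rate of state $j$ and its range by
$$G_j=\sum_iw_{ij}\frac{e^{\gamma(E_i-E_j)}-1}{\gamma},\qquad\Omega_\gamma=\max_jG_j-\min_jG_j. \tag{8}$$
With $L_{ij}=w_{ij}\pi_j/\pi_i$, define the dissipation
$$\mathcal J=\sum_{ij}P_iL_{ij}\,\varphi(r_j/r_i),\qquad\varphi(z)=\frac1\gamma\left(z-1-\frac{z^\alpha-1}\alpha\right). \tag{9}$$
It is non-negative because $\varphi(1)=\varphi'(1)=0$ and $\varphi''(z)=z^{\alpha-2}$.

Let $\ell=\ln(1/\min_i\pi_i)$. Let $\rho$ be the ordinary log-Sobolev constant of the dynamics, that is, the largest number such that
$$\frac12\sum_{ij}w_{ij}\pi_j(f_i-f_j)^2\ge\rho\,\mathrm{Ent}_\pi(f^2)\quad\text{for all }f, \tag{10}$$
where $\mathrm{Ent}_\nu(t)=\nu[t\ln t]-\nu[t]\ln\nu[t]$. This constant is positive for every finite irreducible chain [11].

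**Theorem 1.** *For all rates that leave $\pi$ stationary, all $\gamma<1$ and all $p$,*
$$|\dot\Sigma-\mathcal J|\le|\gamma|\,\Omega_\gamma H. \tag{11}$$
*If $|\gamma|\le1/2$, then*
$$\dot\Sigma\ge\kappa H,\qquad\kappa=\rho\,e^{-3|\gamma|\ell}-|\gamma|\,\Omega_\gamma. \tag{12}$$

The proof is in Appendix A. Put $\Omega=\sup_{|\gamma|\le1/2}\Omega_\gamma$. Then $\kappa\ge\rho/4$ throughout the window
$$|\gamma|\le\min\left\{\frac1{6\ell},\frac{\rho}{3\Omega}\right\}. \tag{13}$$
In this window the second law holds arbitrarily far from equilibrium. Relaxation at fixed rates satisfies $H(t)\le e^{-\rho t/4}H(0)$. A driven process that stays in the window satisfies
$$W\ge F_{\rm final}-F_{\rm initial}+\frac1{4\beta}\int\rho H\,dt. \tag{14}$$

Outside the window, Eq. (11) still limits any violation by $\dot\Sigma\ge-|\gamma|\Omega_\gamma H$. For a non-equilibrium steady state one sets $E_i=-\ln\pi_i$, and $Q$ becomes the Kolmogorov–Nagumo analogue of the excess heat of Hatano and Sasa [12].

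### Connection with heat capacity

The window (13) narrows as the system grows. We now show that this narrowing is unavoidable.

Let $\pi^{(s)}\propto e^{-sE}$ and $D_j=\sum_iw_{ij}(E_i-E_j)^2$. Define
$$V=\min_{1/2\le s\le2}\mathrm{Var}_{\pi^{(s)}}(E),\qquad\Lambda=\frac{\max_jD_j}{\min_{1/2\le s\le2}\pi^{(s)}[D]},\qquad\Delta=\max_{w_{ij}>0}|E_i-E_j|. \tag{15}$$
The heat capacity at inverse temperature $s\beta$ is $s^2\,\mathrm{Var}_{\pi^{(s)}}(E)$. Thus $V$ is, within a factor of four, the smallest heat capacity in this temperature range.

**Theorem 2.** *Assume detailed balance, $D\not\equiv0$ and $0<|\gamma|\le1/2$. If*
$$V\ge\frac{50}{|\gamma|}+32\ln(33\Lambda)+152\Delta, \tag{16}$$
*then $\dot\Sigma<0$ for some state $p$.*

Appendix B constructs the state explicitly. It is proportional to the pointwise maximum of $\pi$ and a suitably weighted canonical state at another temperature.

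Some restriction on the jumps is necessary. For the resetting dynamics $w_{ij}=\pi_i$, Eq. (5) gives $\dot\Sigma=-\mathrm{Cov}_P(1/r,r^\gamma/\gamma)/P[r^\gamma]$. This is non-negative for every $\gamma$, since $1/r$ decreases and $r^\gamma/\gamma$ increases with $r$. Up to a time scale, every two-state system is of this type.

### Many-body systems

**Corollary.** *Consider detailed-balance systems indexed by $N$. Suppose that $\Delta$, $\Lambda$ and $1/\rho$ are bounded, that $\ell$ and $\max_j\sum_iw_{ij}$ are $O(N)$, and that $V/N$ is bounded away from zero. Then there are $c_1,c_2>0$ such that, for large $N$, the second law holds for $|\gamma|\le c_1/N$ and fails for $c_2/N\le|\gamma|\le1/2$.*

*Proof.* Equation (8) gives $\Omega\le2\Delta e^{\Delta/2}\max_j\sum_iw_{ij}=O(N)$. Now apply Eqs. (13) and (16). ∎

The hypotheses allow interactions. They hold, in particular, for $N$ independent copies of any irreducible detailed-balance system with non-constant energy. In that case $\Delta$, $\Lambda$ and $\rho$ are independent of $N$, the last by tensorization [11], and the other quantities are proportional to $N$.

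## V. Exact window for a harmonic trap

Consider overdamped diffusion in an isotropic harmonic trap in $\mathbb R^d$. An example is $N$ identical independent particles in space, with $d=3N$. At any instant we can choose the origin and the units so that
$$E(x)=|x|^2/2,\qquad\partial_tp=\nabla\cdot(\nabla p+xp). \tag{17}$$
The analysis therefore includes traps with time-dependent center and stiffness.

In the variable $y=\sqrt\alpha\,x$, the distribution $\mu$ is the standard Gaussian and $T\propto P^a\mu^{1-a}$. Integration by parts in Eqs. (1) and (2) gives
$$\dot R=a(I-d),\qquad\beta\dot Q=d-M,\qquad\dot\Sigma=a(I-d)+M-d, \tag{18}$$
where $I=\int|\nabla P|^2/P\,dy$ and $M=T[|y|^2]$. We take Eq. (18) as the definition of the rates for all smooth positive densities for which $P$ and $T$ exist and $I$ and $M$ are finite.

**Theorem 3.** *Let $d\ge100$ and $\gamma<1$. The second law holds for the harmonic trap if and only if*
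$$0\le\gamma\le\frac2d. \tag{19}$$
*This condition is necessary in every dimension.*

The proof is in Appendix C. For $d<100$, adding equilibrated coordinates leaves $\dot\Sigma$ unchanged, so the law holds at least for $0\le\gamma\le1/50$.

The heat capacity of the trap is $C=d/2$, so the threshold is exactly $\gamma=1/C$. Relations between a deformation parameter and an inverse heat capacity are familiar from equilibrium models with finite baths [13]. Here the heat capacity is that of the system, and the relation is a dynamical limit.

Mathematically, Theorem 3 is the uncertainty inequality $I+\alpha M\ge(1+\alpha)d$. Its range ends where $2a$ reaches the critical Sobolev exponent $2d/(d-2)$. It differs from the escort Cramér–Rao inequalities of Bercher [14], which are saturated by $q$-Gaussians: it involves the energy tilt $T$ and is saturated by the ordinary Gaussian.

## VI. Conclusions

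The second law for exponential Kolmogorov–Nagumo averages holds in a range of $\gamma$ set by the system, as summarized below for $\gamma<1$.

| Dynamics | Second law and H-theorem |
|---|---|
| All detailed-balance systems with three or more states | Only for $\gamma=0$, whatever the entropy |
| Resetting, including two-state systems | For every $\gamma$ |
| Any finite irreducible master equation | In the window (13), with exponential decay |
| Many-body systems of the Corollary | Hold for $\lvert\gamma\rvert\le c_1/N$, fail for $c_2/N\le\lvert\gamma\rvert\le1/2$ |
| Isotropic harmonic trap, $d\ge100$ | Exactly for $0\le\gamma\le2/d$ |

For the extensive systems considered here, a thermodynamic limit that preserves the second law for all states must scale $\gamma$ as $1/N$ or faster. The constants in Eqs. (13) and (16) have not been optimized. The exact window remains open for anisotropic traps and for $d<100$.

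## Appendix A: Proof of the second law and H-theorem

**Decomposition.** Let $(Lh)_i=\sum_jL_{ij}(h_j-h_i)$. Stationarity gives $\sum_jL_{ij}=\sum_jw_{ji}$, and hence $\dot p_i=\pi_i(Lr)_i$. Since $\mu_iL_{ij}=\mu_jw_{ij}e^{\gamma(E_i-E_j)}$, we also have
$$\mu[Lh]=\gamma\,\mu[Gh].$$
Taking $h=1$ gives $\mu[G]=0$, and taking $h=r$ gives $\beta\dot Q=T[G]$. Inserting the identity
$$\frac{r_i^{\alpha-1}(r_j-r_i)}\gamma=r_i^\alpha\varphi(r_j/r_i)+\frac{r_j^\alpha-r_i^\alpha}{\alpha\gamma}$$
into $\dot R=\mu[r^{\alpha-1}Lr]/(\gamma\mu[r^\alpha])$ gives $\dot R=\mathcal J+aP[G]$. Consequently,
$$\dot\Sigma-\mathcal J=\sum_i\zeta_iG_i,\qquad\zeta=aP-T-a\gamma\mu,\qquad\sum_i\zeta_i=0. \tag{A1}$$

**Bound on the remainder.** For $\gamma>0$, the weighted arithmetic–geometric mean inequality gives
$$\alpha T+\gamma\mu\ge T^\alpha\mu^\gamma=e^{-\alpha\gamma H}P.$$
Hence $\zeta\le a(1-e^{-\alpha\gamma H})P\le\gamma HP$. For $\gamma<0$, the same inequality gives
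$$aP-a\gamma\mu\ge P^a\mu^{-a\gamma}=e^{\gamma H}T,$$
and hence $\zeta\ge-|\gamma|HT$. The positive and negative parts of $\zeta$ have equal mass, and in both cases this mass is at most $|\gamma|H$. Equation (A1) now yields Eq. (11).

**Bound on the dissipation.** Let $|\gamma|\le1/2$ and define
$$g_s(t)=\frac{t^s-t}{s-1}-t+1.$$
This function is non-decreasing in $s$, with $g_{1/2}(t)=(\sqrt t-1)^2$ and $g_1(t)=t\ln t-t+1$. Thus $\varphi(z)=a\,g_a(z^\alpha)\ge a(z^{\alpha/2}-1)^2$. With $f^2=P/\mu$, Eq. (10) gives
$$\mathcal J\ge a\sum_{ij}\frac{\mu_i}{\pi_i}w_{ij}\pi_j(f_i-f_j)^2\ge2a\rho\,\min_i\frac{\mu_i}{\pi_i}\;\mathrm{Ent}_\pi(f^2).$$

We change the measure by the argument of Holley and Stroock [15]. The formula $\mathrm{Ent}_\nu(t)=\min_{c>0}\nu[c\,g_1(t/c)]$ has a non-negative integrand, so $\mathrm{Ent}_\mu\le\max_i(\mu_i/\pi_i)\,\mathrm{Ent}_\pi$. The extreme values of $\mu_i/\pi_i$ differ by a factor of at most $e^{|\gamma|\ell}$. Therefore
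$$\mathcal J\ge2a\rho\,e^{-|\gamma|\ell}\,\mathrm{Ent}_\mu(f^2). \tag{A2}$$

It remains to compare this entropy with $H$, using $\gamma H=\ln\mu[f^{2a}]=\ln P[f^{2a\gamma}]$. For $\gamma<0$, Jensen's inequality gives $H\le a\,\mathrm{Ent}_\mu(f^2)$.

For $\gamma>0$, the inequality $\ln t\le t-1$ gives $H\le a\,\mu[g_a(f^2)]$. In this case $\min_i\mu_i\ge\min_i\pi_i$, so $f^2\le e^\ell$. On $(0,e^\ell]$ we have $g_a''=at^{a-1}g_1''\le2e^{2\gamma\ell}g_1''$. Both functions and their first derivatives vanish at $t=1$, so $H\le2ae^{2\gamma\ell}\,\mathrm{Ent}_\mu(f^2)$.

In both cases, Eq. (A2) gives $\mathcal J\ge\rho e^{-3|\gamma|\ell}H$. Together with Eq. (11), this proves Eq. (12). ∎

## Appendix B: Proof of the heat-capacity bound

**The state.** Put $(\lambda,b)=(1,1)$ if $\gamma>0$, and $(\lambda,b)=(-1/2,\alpha)$ if $\gamma<0$. Let $u_i=\lambda(E_*-E_i)$, with the constant $E_*$ chosen so that $\mu[e^{bu}]=1$. Then $\nu=\mu e^{bu}$ equals $\pi^{(s)}$ with $s=\alpha+b\lambda$. Both $\alpha$ and $s$ lie in $[1/2,2]$, and $|s-\alpha|\ge1/2$.

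On this interval the logarithm of the partition function has second derivative at least $V$. Hence
$$\mu[e^{bu/2}]=\sum_i\sqrt{\mu_i\nu_i}\le e^{-V(s-\alpha)^2/8}\le e^{-V/32}. \tag{B1}$$

Since $\dot\Sigma$ is invariant under rescaling of $r$, we may use the unnormalized choice $r=\max(1,e^u)$. Both $\mu[r]$ and $\mu[r^\alpha]$ then lie in $[1,2]$. Detailed balance turns Eq. (5) into
$$2\dot\Sigma=\sum_{ij}w_{ij}A_{ij},\qquad A_{ij}=\pi_j(r_i-r_j)(\Theta_i-\Theta_j). \tag{B2}$$

**Bounds for each transition.** Regard $r$, $\Theta$ and $m=\mu/\pi\propto e^{-\gamma u/\lambda}$ as continuous functions of a real variable $u$, keeping the averages fixed. For $u>0$,
$$\Theta'(u)=m\left(\frac{(1+1/\lambda)e^{-\gamma u}}{\mu[r^\alpha]}-\frac1{\lambda\mu[r]}\right)\le m\,r^{b-1}\left(2e^{-|\gamma|u}-\frac12\right).$$
For $u<0$ we have $|\Theta'|\le m$. Thus $\Theta'\le2mr^{b-1}$ for all $u\neq0$, and $\Theta'\le-mr^{b-1}/4$ for $u\ge u_*:=(\ln8)/|\gamma|$.

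Along a transition, $u$ changes by at most $\Delta$ and $m$ by a factor of at most $e^{\Delta/2}$. Also $0\le b-1\le1/2$, and $A_{ij}=0$ if $u_j\le-\Delta$. Integrating $r'$ and $\Theta'$ from $u_j$ to $u_i$ gives
$$A_{ij}\le2e^{2\Delta}\,\nu_j(E_i-E_j)^2\quad\text{for every transition},$$
$$A_{ij}\le-\tfrac1{16}e^{-2\Delta}\,\nu_j(E_i-E_j)^2\quad\text{if }u_j\ge u_*+\Delta.$$

**Summation.** Let $B=\{j:u_j<u_*+\Delta\}$. Equation (B2) yields
$$2\dot\Sigma\le\tfrac1{16}e^{-2\Delta}\,\nu[D]\,\big(33e^{4\Delta}\Lambda\,\nu(B)-1\big).$$
By Eq. (B1) and $b\le3/2$,
$$\nu(B)\le e^{b(u_*+\Delta)/2}\mu[e^{bu/2}]\le\exp\left(\tfrac34(u_*+\Delta)-\tfrac V{32}\right).$$
Since $24\ln8<50$, condition (16) implies $\dot\Sigma<0$. ∎

## Appendix C: Proof of the exact window

### Necessity

We specify states through $P$. We use the convexity of $I$ and its value $d/\varepsilon^2$ for an isotropic Gaussian of variance $\varepsilon^2$.

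For $\gamma<0$, let $P$ be the equal mixture of $\mu$ and a Gaussian of variance $2$ centered at $y_0$. Then $I\le3d/4$. Since $a<1$, dominated convergence applied to $P^a\mu^{1-a}$ gives $M\to d$ as $|y_0|\to\infty$. Thus $\limsup\dot\Sigma\le-ad/4$.

For $2/d<\gamma<1$, choose $2<s<\gamma d$. Let $P=(1-\varepsilon^s)\mu+\varepsilon^s\mu_\varepsilon$, where $\mu_\varepsilon$ is the centered Gaussian of variance $\varepsilon^2$. Then $I\le d+d\varepsilon^{s-2}$. As $\varepsilon\to0$, the integral $K_\varepsilon=\int(\varepsilon^s\mu_\varepsilon)^a\mu^{1-a}dy$ diverges like $\varepsilon^{a(s-\gamma d)}$. Hence $M\le2^{a-1}\big(d/K_\varepsilon+O(\varepsilon^2)\big)\to0$, and $\limsup\dot\Sigma\le-d$.

### Sufficiency

Let $n=d/2\ge50$ and $0<\gamma\le1/n$. Then $\theta=a-1$ satisfies $\theta\le1/49$ and $\theta n\le a$. Put
$$f=\sqrt{P/\mu},\qquad Z=\mu[f^{2a}]\ge1,\qquad G=d-|y|^2,\qquad\mathcal E=\mu[|\nabla f|^2],$$
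so that $T=f^{2a}\mu/Z$. By Hölder's inequality, $Z<\infty$ implies $P[|y|^2]<\infty$. Together with $I<\infty$, this gives $\mathcal E<\infty$.

**Step 1: a weighted Sobolev inequality.** The sharp Sobolev inequality [16] states that
$$\int|\nabla\psi|^2dy\ge S_d\|\psi\|^2_{2d/(d-2)},\qquad S_d=\pi d(d-2)\left(\frac{\Gamma(n)}{\Gamma(2n)}\right)^{1/n},$$
where $\pi$ is the numerical constant. The remainder in Stirling's formula is decreasing, so $\Gamma(n)/\Gamma(2n)\ge\sqrt2\,(e/4n)^n$. It follows that
$$\left(\frac{4S_d}{2\pi ed}\right)^n\ge\sqrt2\,(1-1/n)^n>\frac12.$$

For $h\ge0$ we have $\int(he^{G/d})^ndy=(2\pi e)^n\mu[h^n]$. Take $\psi=v\sqrt\mu$. Gaussian integration by parts, followed by the Sobolev and Hölder inequalities, gives
$$4\int|\nabla\psi|^2dy=4\mu[|\nabla v|^2]+\mu[(d+G)v^2]\ \ge\ \frac{d\,\mu[he^{G/d}v^2]}{(2\mu[h^n])^{1/n}}. \tag{C1}$$
For $v=f$, the equality reads $I=4\mathcal E+d+\mu[Gf^2]$.

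**Step 2: constraints on a violating state.** Suppose that $\dot\Sigma<0$. We may assume $I\ge\alpha M$. Indeed, if this fails, replace $P(y)$ by $\lambda^{-d}P(y/\lambda)$ with $\lambda^4=I/(\alpha M)<1$. The new Fisher information is $I/\lambda^2$. The new moment is at most $\lambda^2M$, because the second moment of the distribution proportional to $P^ae^{t|y|^2/2}$ increases with $t$. The replacement therefore does not increase $I+\alpha M$, and it achieves $I\ge\alpha M$.

Apply Eq. (C1) with $v=f$ and $h=f^{2\theta}$. Jensen's inequality gives $\mu[h^n]^{1/n}\le Z^\gamma$ and $\mu[he^{G/d}f^2]\ge Ze^{1-M/d}$. With $\iota=I/d$, we obtain
$$\ln\iota\ge\alpha\ln Z+1-\frac Md-\frac{\ln2}n. \tag{C2}$$
The assumed violation says that $1-M/d>a(\iota-1)$. Since $\ln\iota-a(\iota-1)\le\theta-\ln a\le\theta^2/2$, Eq. (C2) implies
$$\ln Z\le a\left(\frac{\theta^2}2+\frac{\ln2}n\right)<0.015. \tag{C3}$$
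Using instead $M/d\le a\iota$, $Z\ge1$ and $\ln\iota\le\iota-1$ in Eq. (C2) gives $(1+a)(1-\iota)\le\theta+(\ln2)/n$. Hence
$$a(d-I)\le a(a+\ln2)<2. \tag{C4}$$

**Step 3: reduction.** Let $\Psi=f^{2a}-1-a(f^2-1)$. Then $\Psi\ge0$, $\mu[\Psi]=Z-1$ and $\mu[G\Psi]=Z(d-M)-a\mu[Gf^2]$. Equations (18) and (C4) give
$$Z\dot\Sigma=4a\mathcal E-\mu\big[(G+a(d-I))\Psi\big]\ge4a\mathcal E-\mu[(G+2)\Psi].$$
We thus reach a contradiction once we prove
$$\mu[(G+2)\Psi]\le4a\mathcal E. \tag{C5}$$

**Step 4: pointwise estimates.** Taylor's formula gives $\Psi=a\omega(f-1)^2$, where $\omega\ge0$ and
$$1+\omega=(1+2\theta)\int_0^12(1-t)\big(1+t(f-1)\big)^{2\theta}dt\le X:=\left(\frac{e(2+f)}3\right)^{2\theta}.$$
The inequality uses the concavity of $t\mapsto t^{2\theta}$ and $1+2\theta\le e^{2\theta}$. By $\theta n\le a$, convexity and Eq. (C3),
$$\mu[X^n]\le e^{2a}\,\frac{2+Z}3\le e^{2.06}. \tag{C6}$$

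Set $k=1+2\omega$ and $b=1-2.4/n\ge0.95$. The inequality $t\le e^{t-1}$ gives
$$\frac{d+G-2.8+2\omega(G+2)}d=k\left(\frac Gd+\frac1n+\frac bk\right)\le e^{G/d-1.4/n}\chi(k), \tag{C7}$$
where $\chi(k)=ke^{-0.95(1-1/k)}$. This function increases for $k\ge1$. We claim that
$$\chi(k)\le\chi(2X-1)\le\max\{X^{0.3},e^{-0.08}X\}. \tag{C8}$$
To see this, put $\xi=1-1/(2X-1)\in[0,1)$. Then
$$\ln\frac{\chi(2X-1)}{X^{0.3}}=-0.7\ln(1-\xi)-0.3\ln(1-\xi/2)-0.95\xi,$$
$$\ln\frac{\chi(2X-1)}{X}=-\ln(1-\xi/2)-0.95\xi.$$
Both expressions are convex in $\xi$. The first vanishes at $0$ and is below $-0.002$ at $1/5$, so it is non-positive on $[0,1/5]$. The second is below $-0.08$ at both $1/5$ and $1$, and hence between them. This proves Eq. (C8).

**Step 5: conclusion.** Choose $h=e^{-1.4/n}\max\{X^{0.3},e^{-0.08}X\}$. By Eq. (C6), Jensen's inequality and $n\ge50$,
$$\mu[h^n]\le e^{-1.4}\left(e^{0.618}+e^{-1.94}\right)<\frac12.$$
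Apply Eq. (C1) with this $h$ and $v=f-1$, and insert Eqs. (C7) and (C8). The result is
$$4\mathcal E+2.8\,\mu[(f-1)^2]\ge\frac2a\,\mu[(G+2)\Psi]. \tag{C9}$$

Finally, let $\bar f=\mu[f]\le1$, so that $\mu[(f-1)^2]=2(1-\bar f)$. If $\bar f\ge0.4$, the Gaussian Poincaré inequality gives $\mathcal E\ge1-\bar f^2\ge1.4(1-\bar f)$. If $\bar f\le0.4$, the Gaussian log-Sobolev inequality $2\mathcal E\ge\mathrm{Ent}_\mu(f^2)$ [17] and Jensen's inequality give $\mathcal E\ge-\ln\bar f\ge1.4(1-\bar f)$.

In both cases $2.8\,\mu[(f-1)^2]\le4\mathcal E$. Equation (C9) therefore implies Eq. (C5), which completes the proof. ∎
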